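\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsfonts}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\fo}{\mathfrak{o}}
\newcommand{\fO}{\mathfrak{O}}
\newcommand{\fP}{\mathfrak{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\Ann}{\mathrm{Ann}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Fit}{\mathrm{Fit}}
\newcommand{\GL}{\mathrm{GL}}
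\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\rad}{\mathrm{rad}}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\title[Denominator ideals and optimal annihilation results]{An exact formula for denominator ideals\\ and optimal annihilation results}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The noncommutative Fitting invariant of a module over an order $\Lambda$ gives annihilators only after multiplication by the denominator ideal $\cH(\Lambda)$. We show that $\cH(\Lambda)$ contains the conductor of the ring generated by the coefficients of reduced characteristic polynomials, and equals it whenever all decomposition numbers of $\Lambda$ are smaller than the size $q$ of the residue field. For a $p$-adic group ring this is an explicit formula in terms of the character table and power maps. For Iwasawa algebras of one-dimensional $p$-adic Lie groups the formula holds without any hypothesis. For finite groups the hypothesis is best possible: over every ring of $p$-adic integers the formula fails for some soluble group whose largest decomposition number is $q$. In the remaining cases we determine the denominator ideal of a $p$-adic order by an explicit finite set of matrices.
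\end{abstract}

\maketitle

\section{Introduction}

Over a commutative ring, the Fitting ideal of a finitely presented module $M$ is generated by determinants of square matrices of relations, and it annihilates $M$. The reason is the identity $H^{*}H=\det(H)$, in which the adjoint matrix $H^{*}$ has its entries in the same ring as $H$.

Now let $\fo$ be a complete noetherian integrally closed local domain with field of fractions $F$, and let $\Lambda$ be an $\fo$-order in a finite dimensional separable $F$-algebra $A$. Following Johnston and Nickel \cite{JN}, we call $\Lambda$ a Fitting order. Nickel \cite{N10} defined Fitting invariants over such orders by using the reduced norm $\nr$ in place of the determinant; we work with the version $\Fit^{\max}_{\Lambda}(M)$ of \cite[\S 3.5]{JN}. A square matrix $H$ over $\Lambda$ still has a generalised adjoint $H^{*}$ with $H^{*}H=\nr(H)$, but the entries of $H^{*}$ need not lie in $\Lambda$. The failure is measured by the \emph{denominator ideal}
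\[
\cH(\Lambda)=\{x\in\zeta(\Lambda)\mid xH^{*}\in M_{n}(\Lambda)\text{ for all }n\geq 1\text{ and }H\in M_{n}(\Lambda)\}
\]
of the centre $\zeta(\Lambda)$. The annihilation theorem of \cite{N10} and \cite[\S 3.7]{JN} states that
\begin{equation}\label{eq:ann}
\cH(\Lambda)\cdot\Fit^{\max}_{\Lambda}(M)\subset\Ann_{\zeta(\Lambda)}(M)
\end{equation}
for every finitely generated $\Lambda$-module $M$. This is how $\cH(\Z_{p}[G])$ enters the non-abelian generalisations of Brumer's conjecture; see \cite{EN} for an account.

Let $\Lambda'$ be a maximal order containing $\Lambda$, let $\cI(\Lambda)$ be the $\zeta(\Lambda)$-module generated by the reduced norms of all square matrices over $\Lambda$, and write $\cF$ for central conductors. It is shown in \cite[\S 6.1]{JN} that
\begin{equation}\label{eq:JN}
\cF(\zeta(\Lambda'),\zeta(\Lambda))+\cF(\Gamma,\Lambda)\subset\cH(\Lambda)\subset\cF(\cI(\Lambda),\zeta(\Lambda))
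\end{equation}
for every order $\Gamma\supset\Lambda$ in $A$ that is nice, that is, a product of maximal orders and matrix rings over commutative rings. The same article makes such lower bounds explicit for group rings, and proves that $\cH(\Z_{p}[G])=\zeta(\Z_{p}[G])$ precisely when $p$ is prime to the order of the commutator subgroup $G'$. Nickel's conductor formula \cite{N14} gives a lower bound for Iwasawa algebras. Watson \cite{W} improved the bounds under structural hypotheses on $\Lambda$, and computed the denominator ideal for $p$-groups with $|G'|=p$ and for the affine groups of finite fields (see also the survey \cite{N18}). Ellerbrock and Nickel \cite{EN} used Clifford theory to prove that $\cH(\Z[G])\cap\Z=|G'|\Z$ for every finite group $G$. These results leave the following questions.
\begin{enumerate}
\item Is there a general formula for the whole ideal $\cH(\Lambda)$?
\item Is the upper bound in \eqref{eq:JN} an equality?
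\item Can $\cH(\Z_{p}[G])$ always be found by a finite computation?
\end{enumerate}

Our answers are organised as follows. In \S\ref{sec:T} we study the $\fo$-algebra $\cT(\Lambda)$ generated by the coefficients of the reduced characteristic polynomials of elements of $\Lambda$, and its conductor
\[
\cC(\Lambda)=\{x\in\zeta(\Lambda)\mid x\,\cT(\Lambda)\subset\Lambda\}.
\]
In \S\ref{sec:main} we prove the main result, Theorem \ref{thm:main}. One always has
\begin{equation}\label{eq:chain}
\cC(\Lambda)\subset\cH(\Lambda)\subset\cF(\cI(\Lambda),\zeta(\Lambda)).
\end{equation}
Both inclusions are equalities if the residue field of $\fo$ is infinite, or if it has $q$ elements and all decomposition numbers of $\Lambda$ are less than $q$. They are also equalities if $\dim\fo\geq 2$ and $\Lambda$ is reflexive, which covers Iwasawa algebras.

In \S\ref{sec:groups} we make this explicit. Let $G$ be a finite group and let $\fo$ be the ring of integers of a finite extension $F$ of $\Q_{p}$. For $\chi\in\Irr(G)$ put
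\begin{equation}\label{eq:Theta}
\Theta_{\chi}=\prod_{C}\ \prod_{\lambda\in\Irr(C)}\Big(\sum_{c\in C}\lambda(c)X_{C,c}\Big)^{\langle\chi|_{C},\lambda\rangle},
\end{equation}
where $C$ runs over the maximal cyclic subgroups of $G$ up to conjugacy and the $X_{C,c}$ are independent variables. Then $x=\sum_{\chi}x_{\chi}e_{\chi}\in\zeta(F[G])$ lies in $\cH(\fo[G])$ whenever
\begin{equation}\label{eq:cong}
\sum_{\chi\in\Irr(G)}\chi(1)\chi(g)\,x_{\chi}\Theta_{\chi}\in|G|\cdot\fo[\bX]\qquad\text{for all }g\in G,
\end{equation}
and the converse holds if all $p$-decomposition numbers of $G$ are less than $q$. Even without this hypothesis, the ideal defined by \eqref{eq:cong} contains the lower bounds \eqref{eq:JN} and the integer $|G'|$.

In \S\ref{sec:sharp} we show that the hypothesis is best possible: for every such $\fo$, each inclusion in \eqref{eq:chain} is strict for the group ring of some soluble group whose largest decomposition number equals $q$. In particular, denominator ideals do not commute with unramified extension of scalars. Finally, in \S\ref{sec:small} we answer question (iii) for all $G$ and $p$ by bounding the size of the matrices needed in the definition of $\cH(\Lambda)$. This last result is a finite test rather than a character formula. We do not know whether the character table and power maps of $G$ determine $\cH(\Z_{p}[G])$ when some decomposition number is at least $p$.

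\subsection*{Notation and conventions}
Rings have an identity, $\zeta(R)$ is the centre of $R$, and $M_{n}(R)$ is the ring of $n\times n$ matrices over $R$. Variables are central, and $\bX$ stands for a finite family of them. For orders $\Lambda\subset\Gamma$ in the same algebra we put $\cF(\Gamma,\Lambda)=\{x\in\zeta(\Gamma)\mid x\Gamma\subset\Lambda\}$. For a finite group $N$ we put $\Tr_{N}=\sum_{g\in N}g$ and $e_{N}=|N|^{-1}\Tr_{N}$. We write $\Irr(N)$ for the set of irreducible $\overline{\Q}_{p}$-valued characters of $N$, and $e_{\chi}$ for the central idempotent attached to $\chi\in\Irr(N)$.

\section{Reduced characteristic polynomials}\label{sec:T}

\subsection{Reduced norms and generalised adjoints}
Let $\fo$, $F$, $A$, $\Lambda$ and $\Lambda'$ be as in the introduction, with $\Lambda$ an arbitrary Fitting order. Thus $\zeta(\Lambda')$ is the integral closure of $\fo$ in $\zeta(A)$. Fix an algebraic closure $\overline{F}$ of $F$ and write
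\[
\overline{A}:=\overline{F}\otimes_{F}A\simeq\prod_{\rho}\End_{\overline{F}}(V_{\rho}),
\]
where $\rho$ runs over the irreducible representations of $\overline{A}$. For a square matrix $H$ over $\overline{A}[\bX]$, the $\rho$-components of $\nr(H)$ and $H^{*}$ are the determinant and the classical adjoint of $\rho(H)$. If $H$ is defined over $A[\bX]$, then so are $\nr(H)$ and $H^{*}$. The usual identities hold, as can be checked on components. We have $(H_{1}H_{2})^{*}=H_{2}^{*}H_{1}^{*}$ and $H^{*}H=\nr(H)$, and
\begin{equation}\label{eq:CH}
H^{*}=-\sum_{j\geq 1}\beta_{j}H^{j-1},\qquad\text{where }\ \nr(H-Y)=\sum_{j\geq 0}\beta_{j}Y^{j}.
\end{equation}
This is the definition of $H^{*}$ in \cite[\S 3.6]{JN}. If $H$ is block triangular with diagonal blocks $B_{1},\dots,B_{m}$, then $H^{*}$ is block triangular with diagonal blocks
\begin{equation}\label{eq:block}
B_{i}^{*}\prod_{j\neq i}\nr(B_{j})\qquad(1\leq i\leq m).
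\end{equation}

Let $\epsilon_{j}$ be the central idempotent whose $\rho$-component is $1$ if $\dim V_{\rho}=j$ and $0$ otherwise. Then $\nr(X)=\sum_{j}\epsilon_{j}X^{j}$, so $\epsilon_{j}\in\zeta(A)$. As observed in \cite[\S 4]{JN}, the $1\times 1$ zero matrix satisfies $0^{*}=\epsilon_{1}$.

\subsection{The ring of coefficients}

\begin{definition}
Let $\cT(\Lambda)$ be the $\fo$-subalgebra of $\zeta(A)$ generated by the coefficients of the polynomials $\nr(X-a)$ for $a\in\Lambda$. Put $\cC(\Lambda)=\{x\in\zeta(A)\mid x\,\cT(\Lambda)\subset\Lambda\}$.
\end{definition}

These coefficients are integral over $\fo$, so $\cT(\Lambda)\subset\zeta(\Lambda')$. Since $1\in\cT(\Lambda)$, the set $\cC(\Lambda)$ is an ideal of $\zeta(\Lambda)$. The order $\cT(\Lambda)\Lambda$ is the analogue of the trace ring in the theory of polynomial identities. The next lemma is a form of Amitsur's theorem on the characteristic polynomial of a sum \cite{A}. The idea of proving such statements by factorising a power series goes back to Reutenauer and Sch\"utzenberger \cite{RS}; see also \cite[\S 1]{C}.

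\begin{lemma}\label{lem:amitsur}
Let $S$ be a subset that spans $\Lambda$ over $\fo$, and write $\cT=\cT(\Lambda)$.
\begin{enumerate}
\item The $\fo$-algebra $\cT$ is generated by the $\epsilon_{j}$ and the coefficients of $\nr(1+Xs)$ for $s\in S$.
\item If $H\in M_{n}(\Lambda[\bX])$, then $\nr(H)\in\cT[\bX]$ and $H^{*}\in M_{n}(\cT\Lambda[\bX])$.
\item If $H_{1},H_{2}\in M_{n}(\Lambda)$ are congruent modulo $\alpha\in\fo$, then $H_{1}^{*}-H_{2}^{*}\in\alpha M_{n}(\cT\Lambda)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T$ be the algebra generated by the elements listed in (i). The $\epsilon_{j}$ are the coefficients of $\nr(X)$, and $\epsilon_{j}\nr(1+Xs)=\epsilon_{j}X^{j}\nr(X^{-1}+s)$. Hence $T\subset\cT$.

Let $H\in M_{n}(\Lambda[\bX])$, let $t$ be a new variable, and let $E_{ab}$ denote the matrix units. We claim that for each $m\geq 1$ the matrix $1+tH$ is congruent modulo $t^{m}$ to a product $\Pi_{m}$ of matrices
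\[
1+\alpha t^{i}sE_{ab}\qquad(\alpha\in\fo[\bX],\ i\geq 1,\ s\in S).
\]
Take $\Pi_{1}=1$. If $1+tH\equiv\Pi_{m}+t^{m}C$ modulo $t^{m+1}$ with $C\in M_{n}(\Lambda[\bX])$, write $C$ as a sum of terms $\alpha sE_{ab}$. Multiplying $\Pi_{m}$ by the corresponding matrices $1+\alpha t^{m}sE_{ab}$ gives $\Pi_{m+1}$.

Each factor has reduced norm $1$ if $a\neq b$, and $\nr(1+\alpha t^{i}s)$ if $a=b$. Since $m$ is arbitrary, it follows that $\nr(1+tH)\in T[\bX,t]$. Now $\epsilon_{j}\nr(H)$ is the coefficient of $t^{nj}$ in $\epsilon_{j}\nr(1+tH)$. Summing over $j$ gives $\nr(H)\in T[\bX]$. The case $H=X-a$ shows that $\cT\subset T$. This proves (i) and the first assertion of (ii), and the second then follows from \eqref{eq:CH}. For (iii), write $H_{1}=H_{2}+\alpha C$ and apply (ii) to $H_{2}+XC$.
\end{proof}

\begin{lemma}\label{lem:generic}
Let $B$ be an $\fo$-subalgebra of $\Lambda$, spanned over $\fo$ by $b_{1},\dots,b_{m}$. Let $W_{B}$ be the $\fo$-module spanned by the coefficients of $\nr(X_{1}b_{1}+\dots+X_{m}b_{m})$, the reduced norm being that of $A$. Then $W_{B}$ is a subalgebra of $\cT(\Lambda)$. It contains the $\epsilon_{j}$ and the coefficients of $\nr(1+Xb)$ for all $b\in B$. In particular, $W_{\Lambda}=\cT(\Lambda)$.
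\end{lemma}

\begin{proof}
We have $W_{B}\subset\cT(\Lambda)$ by Lemma \ref{lem:amitsur} (ii). Every polynomial over $B$ is obtained from $\sum_{i}X_{i}b_{i}$ by substituting polynomials over $\fo$ for the $X_{i}$, so the coefficients of its reduced norm lie in $W_{B}$. Apply this to $1$, $X$, $1+Xb$ and $(\sum_{i}X_{i}b_{i})(\sum_{i}Y_{i}b_{i})$. The last case shows that $W_{B}$ is closed under multiplication. The final assertion now follows from Lemma \ref{lem:amitsur} (i).
\end{proof}

\begin{remark}\label{rmk:compare}
We have $\cT(\Lambda)\subset\zeta(\Lambda')$, and $\cT(\Lambda)\subset\zeta(\Gamma)$ for every nice order $\Gamma\supset\Lambda$. Thus $\cC(\Lambda)$ contains all the lower bounds in \eqref{eq:JN}.
\end{remark}

\section{The denominator ideal as a conductor}\label{sec:main}

\subsection{Decomposition numbers}
Let $\kappa$ be the residue field of $\fo$. By an unramified extension of $\fo$ we mean a finite \'etale local $\fo$-algebra $\fo_{1}$, which we regard as a subring of $\overline{F}$. It has an $\fo$-basis containing $1$, and $\fo_{1}\otimes_{\fo}\Lambda\subset\overline{A}$ is a Fitting order over $\fo_{1}$.

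\begin{definition}\label{def:d}
Suppose that $\kappa$ is finite. Choose an unramified extension $\fo_{1}$ whose residue field $\kappa_{1}$ splits the $\kappa$-algebra $\Lambda/\rad(\Lambda)$. The \emph{decomposition numbers} of $\Lambda$ are the ranks of the maps $\rho(e)$, where $e$ is a primitive idempotent of $\fo_{1}\otimes_{\fo}\Lambda$ and $\rho$ is an irreducible representation of $\overline{A}$. We write $d(\Lambda)$ for the largest of them.
\end{definition}

Enlarging $\fo_{1}$ does not change the primitive idempotents up to conjugacy, so the choice of $\fo_{1}$ is immaterial. For a $p$-adic group ring, the rank of $\rho(e)$ is the multiplicity of the simple module attached to $e$ in a reduction of $\rho$. So we recover the usual $p$-decomposition numbers $d_{\chi\varphi}$.

\subsection{The main theorem}

\begin{theorem}\label{thm:main}
For every Fitting order $\Lambda$ over $\fo$ we have
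\[
\cC(\Lambda)\subset\cH(\Lambda)\subset\cF(\cI(\Lambda),\zeta(\Lambda)).
\]
Both inclusions are equalities in each of the following cases:
\begin{enumerate}
\item $\kappa$ is infinite;
\item $\kappa$ is finite and $d(\Lambda)<|\kappa|$;
\item $\fo$ has Krull dimension at least $2$ and $\Lambda$ is reflexive as an $\fo$-module.
\end{enumerate}
In cases \textup{(i)} and \textup{(ii)}, the ring $\cT(\Lambda)$ is spanned over $\fo$ by the elements $\nr(a)$ with $a\in\Lambda$, and $\cI(\Lambda)=\zeta(\Lambda)\cT(\Lambda)$.
\end{theorem}

We shall use Lagrange interpolation in the following form.

\begin{lemma}\label{lem:lagrange}
Let $W\subset V$ be modules over a commutative ring $R$. Let $T_{1},\dots,T_{m}$ be finite subsets of $R$ such that distinct elements of each $T_{i}$ differ by a unit. Suppose that $f\in V[Y_{1},\dots,Y_{m}]$ has degree less than $|T_{i}|$ in $Y_{i}$ for each $i$, and maps $T_{1}\times\dots\times T_{m}$ into $W$. Then all coefficients of $f$ lie in $W$.
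\end{lemma}

\begin{proof}
The values are obtained from the coefficients by a Kronecker product of Vandermonde matrices, each of which is invertible over $R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The first inclusion follows from Lemma \ref{lem:amitsur} (ii). The second, which is the upper bound in \eqref{eq:JN}, follows from $H^{*}H=\nr(H)$.

Let $W$ be the $\fo$-span of $\{\nr(a)\mid a\in\Lambda\}$, so that $W\subset\cT(\Lambda)\cap\cI(\Lambda)$. Let $a_{1},\dots,a_{m}$ span $\Lambda$ and put $\Phi=\nr(\sum_{l}X_{l}a_{l})$. By Lemma \ref{lem:generic}, the coefficients of $\Phi$ span $\cT(\Lambda)$. In cases (i) and (ii) we shall show that they lie in $W$. This gives $\cT(\Lambda)=W\subset\cI(\Lambda)$ and hence $\cF(\cI(\Lambda),\zeta(\Lambda))\subset\cC(\Lambda)$. It also gives the formula for $\cI(\Lambda)$, because $\cI(\Lambda)\subset\zeta(\Lambda)\cT(\Lambda)$ by Lemma \ref{lem:amitsur} (ii).

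(i) The polynomial $\Phi$ maps $\fo^{m}$ into $W$, and $\fo$ contains arbitrarily large finite sets that inject into $\kappa$. So Lemma \ref{lem:lagrange} applies.

(ii) Put $q=|\kappa|$, and let $\fo_{1}$ and $\kappa_{1}$ be as in Definition \ref{def:d}. Write $1=\sum_{i}e_{i}$ with orthogonal primitive idempotents $e_{i}\in\Lambda$. The ring $e_{i}\Lambda e_{i}$ is local. Its residue ring is a finite division ring, hence a field $k_{i}$, say with $q^{f_{i}}$ elements. Since $\kappa_{1}$ splits $\Lambda/\rad(\Lambda)$, it contains a copy of $k_{i}$. Therefore $\fo_{1}$ contains the roots of unity of order dividing $q^{f_{i}}-1$.

Lift a generator of $k_{i}^{\times}$ to $w\in e_{i}\Lambda e_{i}$. By Hensel's lemma in the commutative local ring $\fo[w]$, there is a lift $w_{i}$ with $w_{i}^{q^{f_{i}}-1}=e_{i}$. In $\fo_{1}\otimes_{\fo}e_{i}\Lambda e_{i}$ we can then write $w_{i}=\sum_{\xi}\xi\,e_{\xi}$, where $\xi$ runs over the above roots of unity and the $e_{\xi}$ are orthogonal idempotents, possibly zero, with sum $e_{i}$. Modulo its radical this ring is $\kappa_{1}\otimes_{\kappa}k_{i}\simeq\kappa_{1}^{f_{i}}$, and the coordinates of $w_{i}$ there are the $f_{i}$ distinct conjugates of a generator of $k_{i}^{\times}$. So exactly $f_{i}$ of the $e_{\xi}$ are nonzero, and these are primitive. In other words,
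\[
e_{i}=\sum_{j=0}^{f_{i}-1}e_{ij}\qquad\text{and}\qquad w_{i}=\sum_{j=0}^{f_{i}-1}\xi_{i}^{q^{j}}e_{ij},
\]
where $\xi_{i}\in\fo_{1}$ has order $q^{f_{i}}-1$ and the $e_{ij}$ are orthogonal primitive idempotents of $\fo_{1}\otimes_{\fo}\Lambda$. Let $T_{i}=\{0\}\cup\langle\xi_{i}\rangle$. This set has $q^{f_{i}}$ elements and injects into $\kappa_{1}$. For $t\in T_{i}$, the element $\sum_{j}t^{q^{j}}e_{ij}$ is zero or a power of $w_{i}$, so it lies in $\Lambda$.

Now consider
\[
\Psi=\nr\Big(\sum_{i,j,l}X_{ijl}\,e_{ij}a_{l}\Big).
\]
Each $\rho(e_{ij}a_{l})$ has rank at most $d(\Lambda)\leq q-1$, so $\Psi$ has degree at most $q-1$ in each variable. By uniqueness of expansions in base $q$, the substitution $X_{ijl}\mapsto Y_{il}^{q^{j}}$ sends distinct monomials of $\Psi$ to distinct monomials. The resulting polynomial therefore has the same coefficients as $\Psi$. It has degree less than $q^{f_{i}}$ in $Y_{il}$, and its values at points with $Y_{il}\in T_{i}$ are reduced norms of elements of $\Lambda$. By Lemma \ref{lem:lagrange}, the coefficients of $\Psi$ lie in $\fo_{1}\otimes_{\fo}W$. The substitution $X_{ijl}\mapsto X_{l}$ turns $\Psi$ into $\Phi$. Hence the coefficients of $\Phi$ lie in $(\fo_{1}\otimes_{\fo}W)\cap\zeta(A)=W$.

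(iii) Let $\mathfrak{p}$ be a prime of $\fo$ of height one. The domain $\fo/\mathfrak{p}$ is not a field, so it is infinite. Apply Lemma \ref{lem:lagrange} over $\fo_{\mathfrak{p}}$ to $\Phi$, using large subsets of $\fo$ that inject into $\fo/\mathfrak{p}$. This gives $\cT(\Lambda)\subset W_{\mathfrak{p}}$. If $x\in\cF(\cI(\Lambda),\zeta(\Lambda))$, then $xW\subset\Lambda$, and so $x\,\cT(\Lambda)\subset\bigcap_{\mathfrak{p}}\Lambda_{\mathfrak{p}}$. As $\Lambda$ is reflexive, this intersection is $\Lambda$.
\end{proof}

\begin{corollary}\label{cor:ann}
For every finitely generated $\Lambda$-module $M$ we have
\[
\cC(\Lambda)\cdot\Fit^{\max}_{\Lambda}(M)\subset\Ann_{\zeta(\Lambda)}(M).
\]
In cases \textup{(i)--(iii)} of Theorem \ref{thm:main}, no larger subset of $\zeta(A)$ has this property for all $M$.
\end{corollary}

\begin{proof}
The inclusion follows from \eqref{eq:ann}. Suppose that $x\in\zeta(A)$ multiplies every $\Fit^{\max}_{\Lambda}(M)$ into $\zeta(\Lambda)$. Taking for $M$ the cokernel of a square matrix $H$ gives $x\,\nr(H)\in\zeta(\Lambda)$. Hence $x\in\cF(\cI(\Lambda),\zeta(\Lambda))$.
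\end{proof}

\begin{corollary}\label{cor:basechange}
Suppose that $\kappa$ is finite, and let $\fo_{1}$ be an unramified extension of $\fo$ whose residue field has more than $d(\Lambda)$ elements. Then $\cH(\fo_{1}\otimes_{\fo}\Lambda)=\fo_{1}\otimes_{\fo}\cC(\Lambda)$.
\end{corollary}

\begin{proof}
Put $\Lambda_{1}=\fo_{1}\otimes_{\fo}\Lambda$. Lemma \ref{lem:amitsur} (i) gives $\cT(\Lambda_{1})=\fo_{1}\otimes_{\fo}\cT(\Lambda)$. Since $\fo_{1}$ is free over $\fo$, it follows that $\cC(\Lambda_{1})=\fo_{1}\otimes_{\fo}\cC(\Lambda)$. Finally, $d(\Lambda_{1})=d(\Lambda)$, so Theorem \ref{thm:main} (ii) applies to $\Lambda_{1}$.
\end{proof}

\begin{remark}
For $p$-adic orders, Burns and Sano \cite[\S 3.1]{BS} call the $\fo$-span of the reduced norms of all square matrices over $\Lambda$ the Whitehead order. Under hypothesis (ii), Theorem \ref{thm:main} and Lemma \ref{lem:amitsur} (ii) show that it equals $\cT(\Lambda)$.
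\end{remark}

\section{Group rings and Iwasawa algebras}\label{sec:groups}

In this section and the next, $\fo$ is the ring of integers of a finite extension $F$ of $\Q_{p}$, with uniformiser $\pi$ and residue field of $q$ elements.

\subsection{An explicit formula}
Let $G$ be a profinite group with an open central subgroup $Z\simeq\Z_{p}^{r}$, where $r\geq 0$. The case $r=0$ is that of finite groups. The case $r=1$ includes the extensions of $\Z_{p}$ by a finite normal subgroup, which are the one-dimensional $p$-adic Lie groups considered in \cite[\S 4]{JN}. Put $\Lambda=\fo[[G]]$ and $R=\fo[[Z]]$. Then $R$ is a power series ring in $r$ variables over $\fo$, and any transversal of $Z$ in $G$ is an $R$-basis of $\Lambda$. Let $\mathcal{Q}$ be the field of fractions of $R$. The algebra $A=\mathcal{Q}\otimes_{R}\Lambda$ is a twisted group algebra of $G/Z$ in characteristic zero, so $\Lambda$ is a Fitting order over $R$.

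Choose $g_{1},\dots,g_{s}\in G$ such that every element of $G/Z$ is conjugate to a power of some $g_{i}Z$. Let $m_{i}$ be the order of $g_{i}Z$, and put
\[
\Theta=\prod_{i=1}^{s}\nr\Big(\sum_{j=0}^{m_{i}-1}X_{ij}\,g_{i}^{j}\Big)\in\zeta(A)[\bX].
\]

\begin{theorem}\label{thm:groups}
The coefficients of $\Theta$ span $\cT(\Lambda)$ over $R$. Consequently,
\[
\cC(\Lambda)=\{x\in\zeta(A)\mid x\Theta\in\Lambda[\bX]\}\subset\cH(\Lambda).
\]
Equality holds if $r\geq 1$, or if $G$ is finite and all its $p$-decomposition numbers are less than $q$.
\end{theorem}

\begin{proof}
The factors of $\Theta$ involve disjoint sets of variables. So, in the notation of Lemma \ref{lem:generic}, the coefficients of $\Theta$ span the subalgebra $W_{R[g_{1}]}\cdots W_{R[g_{s}]}$ of $\cT(\Lambda)$. Every $g\in G$ is conjugate to an element of some $R[g_{i}]$. Hence this subalgebra contains the $\epsilon_{j}$ and the coefficients of $\nr(1+Xg)$ for all $g\in G$, and it equals $\cT(\Lambda)$ by Lemma \ref{lem:amitsur} (i). The remaining assertions follow from Theorem \ref{thm:main}, since $\Lambda$ is free over $R$ and $\dim R=r+1$.
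\end{proof}

\begin{corollary}\label{cor:cong}
Let $G$ be finite and let $x=\sum_{\chi}x_{\chi}e_{\chi}\in\zeta(F[G])$. If $x$ satisfies \eqref{eq:cong}, then $x\in\cH(\fo[G])$. The converse holds if all $p$-decomposition numbers of $G$ are less than $q$.
\end{corollary}

\begin{proof}
Let the $g_{i}$ generate the subgroups $C$ in \eqref{eq:Theta}. Diagonalising the action of each $C$ gives $\Theta=\sum_{\chi}\Theta_{\chi}e_{\chi}$. The coefficient of $g^{-1}$ in $x\Theta$ is then $|G|^{-1}\sum_{\chi}\chi(1)\chi(g)x_{\chi}\Theta_{\chi}$.
\end{proof}

\begin{remark}
Each block of $\fo[G]$ is itself a Fitting order, so Theorem \ref{thm:main} can also be applied one block at a time. For example, a block with cyclic defect groups has decomposition numbers at most $1$ by \cite{D}, and so is covered for every $p$ and every $\fo$.
\end{remark}

\subsection{The commutator subgroup}
By Schur's theorem $G'$ is finite, and hence $Z\cap G'=1$. The algebras $\Lambda$ and $A$ are graded by the finite abelian group $G/ZG'$, and the homogeneous component of $A$ containing $g$ is $\mathcal{Q}[G']g$. Put
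\[
\cF_{G'}=\bigoplus_{\eta}\frac{|G'|}{\eta(1)}\mathfrak{D}^{-1}(F(\eta)/F)\subset\bigoplus_{\eta}F(\eta)=\zeta(F[G']),
\]
where $\eta$ runs over $\Irr(G')$ up to Galois conjugacy over $F$, and $\mathfrak{D}^{-1}$ is the inverse different. This is Jacobinski's central conductor \cite{J} for the group $G'$.

\begin{prop}\label{prop:commutator}
The ring $\cT(\Lambda)$ and the ideal $\cC(\Lambda)$ are graded by $G/ZG'$, and
\[
\zeta(A)\cap\Lambda\cF_{G'}\subset\cC(\Lambda).
\]
In particular, $\cC(\Lambda)\cap R=\cH(\Lambda)\cap R=|G'|R$.
\end{prop}

\begin{proof}
A character $\lambda$ of $G/ZG'$ defines an automorphism $g\mapsto\lambda(g)g$ of $\overline{A}$, which commutes with $\nr$. It fixes the $\epsilon_{j}$ and multiplies the coefficient of $X^{j}$ in $\nr(1+Xg)$ by $\lambda(g)^{j}$. Thus $\cT(\Lambda)$ is generated by homogeneous elements. Since $\Lambda$ and $\zeta(A)$ are also graded, so is $\cC(\Lambda)$.

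Let $y\in\cT(\Lambda)$ be homogeneous, say $y=ug$ with $u\in\mathcal{Q}[G']$ and $g\in G$. For $h\in G'$, the element $uh$ lies in the $R$-order $\cT(\Lambda)\Lambda$ and so is integral over $R$. Hence $\eta(uh)$ lies in the integrally closed ring $\fo_{\eta}\otimes_{\fo}R$, where $\fo_{\eta}$ is the ring of integers of $F(\eta)$. For $z=(z_{\eta})\in\cF_{G'}$, the coefficient of $h^{-1}$ in $zu$ is
\[
\sum_{\eta}\Tr_{F(\eta)/F}\Big(\frac{\eta(1)}{|G'|}\,z_{\eta}\,\eta(uh)\Big),
\]
with the traces extended $R$-linearly. This lies in $R$. Therefore $\cF_{G'}\cT(\Lambda)\subset\Lambda$, which gives the stated inclusion. The last assertion follows from $|G'|\in\cF_{G'}$ and $0^{*}=\epsilon_{1}=e_{G'}$.
\end{proof}

\begin{remark}
For finite $G$, the equality $\cH(\fo[G])\cap\fo=|G'|\fo$ is the local form of the theorem of Ellerbrock and Nickel \cite{EN} quoted in the introduction. The proof above does not use Clifford theory.
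\end{remark}

\subsection{Closed forms and examples}
For the rest of this section $G$ is finite and $\Lambda=\fo[G]$.

\begin{prop}\label{prop:brauer}
Suppose that $F$ is a splitting field for $G$. Call $\chi,\psi\in\Irr(G)$ equivalent if they agree on $p$-regular elements. Then the primitive idempotents of $\cT(\Lambda)$ are the sums of the $e_{\chi}$ over the equivalence classes, and $\cC(\Lambda)$ is the direct sum of the corresponding components. In particular, if the decomposition matrix of $G$ has distinct rows and all its entries are less than $q$, then $\cH(\Lambda)=\cF(\zeta(\Lambda'),\zeta(\Lambda))$.
\end{prop}

\begin{proof}
The ring $\cT(\Lambda)\subset\bigoplus_{\chi}\fo e_{\chi}$ is a product of local rings. Two characters belong to the same factor if and only if they induce the same homomorphism $\cT(\Lambda)\to\fo/\pi\fo$. By Lemma \ref{lem:amitsur} (i), this means that every $g\in G$ has the same characteristic polynomial modulo $\pi$ in the two representations. That polynomial determines, and is determined by, the eigenvalues of the $p$-regular part of $g$. This gives the idempotents, and $\cC(\Lambda)$ decomposes because it is a $\cT(\Lambda)$-module. If the rows are distinct, then $\cT(\Lambda)=\zeta(\Lambda')$, and the last assertion follows from Theorem \ref{thm:groups}.
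\end{proof}

\begin{example}
Let $\Lambda=\Z_{2}[S_{4}]$, and let $\chi_{1},\dots,\chi_{5}$ be the irreducible characters, of degrees $1,1,2,3,3$. All decomposition numbers are at most $1$, and the equivalence classes are $\{\chi_{1},\chi_{2}\}$, $\{\chi_{3}\}$ and $\{\chi_{4},\chi_{5}\}$. The reduced norm of a transposition takes both values $\pm 1$ on each of the two pairs. Hence
\[
\cT(\Lambda)=\{(t_{1},\dots,t_{5})\in\Z_{2}^{5}\mid t_{1}\equiv t_{2}\text{ and }t_{4}\equiv t_{5}\bmod 2\}.
\]
The conditions for $x$ to lie in $\cH(\Lambda)$ become $x_{1}\pm x_{2},\ 2x_{3},\ x_{4}\pm x_{5}\in 8\Z_{2}$. Thus $\cH(\Lambda)=4\,\cT(\Lambda)$.
\end{example}

For some groups the formula holds whatever the decomposition numbers are.

\begin{prop}\label{prop:induced}
Suppose that $G$ has an abelian normal subgroup $N$ from which every non-linear irreducible character is induced. Put $e=e_{G'}$. Then
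\[
\cH(\Lambda)=\cC(\Lambda)=\{x\in\zeta(\Lambda)\mid xe\in\Lambda\}=\Lambda\Tr_{G'}\oplus\{x\in\zeta(\Lambda)\mid xe=0\}.
\]
\end{prop}

\begin{proof}
Regard $\Lambda$ as a free right $\fo[N]$-module, and let $D_{g}\in\fo[N][X]$ be the determinant of left multiplication by $1+Xg$. Right multiplication by an element of $G$ is a semilinear automorphism commuting with this map. So $D_{g}$ is invariant under conjugation by $G$, and $D_{g}\in\zeta(\Lambda)[X]$. On the representation induced from $\lambda\in\Irr(N)$, the determinant of $1+Xg$ is $\lambda(D_{g})$, and this is also the scalar by which $D_{g}$ acts. Hence
\[
\nr(1+Xg)=e(1+Xg)+(1-e)D_{g}.
\]
By Lemma \ref{lem:amitsur} (i) we get $\cT(\Lambda)\subset\Lambda+\Lambda e$. So every $x\in\zeta(\Lambda)$ with $xe\in\Lambda$ lies in $\cC(\Lambda)$. Conversely, $x\in\cH(\Lambda)$ implies $xe=x0^{*}\in\Lambda$. The last equality holds because $\Lambda\cap\Lambda e=\Lambda\Tr_{G'}$, and this ideal is central.
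\end{proof}

\begin{example}
Proposition \ref{prop:induced} applies to groups with an abelian normal subgroup of prime index, to Frobenius groups with abelian kernel and cyclic complement, and to $p$-groups with $|G'|=p$. It therefore includes the two families treated by Watson \cite{W}.

For a comparison with the earlier bounds, let $\fo=\Z_{2}$ and let $G$ be dihedral of order $32$, with rotation $a$ of order $16$. Then $x=2-a^{2}-a^{-2}$ lies in $\cH(\Lambda)$. At the character of degree $2$ on which $a$ has order $4$, the component of $x$ is $4$. There both $|G'|\zeta(\Lambda')$ and the explicit lower bound of \cite[\S 6.4]{JN} have component $8\Z_{2}$, so $x$ does not lie in their sum.
\end{example}

\section{Sharpness of the bound on decomposition numbers}\label{sec:sharp}

\begin{theorem}\label{thm:sharp}
There are finite soluble groups $P$ and $G$, depending only on $q$ and each with largest $p$-decomposition number equal to $q$, such that
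\begin{enumerate}
\item $\cH(\fo[P])\neq\cF(\cI(\fo[P]),\zeta(\fo[P]))$;
\item $\cC(\fo[G])\neq\cH(\fo[G])$.
\end{enumerate}
\end{theorem}

Together with Corollary \ref{cor:basechange}, this gives the following.

\begin{corollary}
With $G$ as in Theorem \ref{thm:sharp}, we have $\cH(\fo[G])\not\subset\cH(\fo_{1}[G])$ for every unramified extension $\fo_{1}\neq\fo$.
\end{corollary}

The construction rests on the congruence $\delta^{q}\equiv\delta \bmod \pi$ for $\delta\in\fo$, which prevents reduced norms from separating characters of degrees $1$ and $q$ of a $p$-group $P$. The adjoint $0^{*}$ does separate them. We remove this effect by passing to a suitable product $G=K\times P$.

\subsection{The groups}
Let $V=\F_{q}^{3}$ with basis $u_{1},u_{2},u_{3}$. Let $P$ be the set $V\times\bigwedge^{2}V$ with multiplication
\[
(v,w)(v',w')=\Big(v+v',\ w+w'+\sum_{i<j}v_{i}v'_{j}\,u_{i}\wedge u_{j}\Big).
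\]
The commutator of these two elements is $(0,v\wedge v')$. So $P'=\bigwedge^{2}V$ is central of order $q^{3}$. For $g=(v,w)$ we have $g^{p}\in P'$, the subgroup $[g,P]=v\wedge V$ has order at most $q^{2}$, and the conjugacy class of $g$ is $g[g,P]$.

\begin{lemma}\label{lem:P}
Let $\rho$ be a non-linear irreducible representation of $P$ over $\overline{\Q}_{p}$, and let $g\in P$. Then $\rho$ has degree $q$. The scalar matrix $\det(1+X\rho(g))$ equals $(1+X\rho(g))^{q}$ if $\rho$ is trivial on $[g,P]$, and $(1-(-X\rho(g))^{p})^{q/p}$ otherwise.
\end{lemma}

\begin{proof}
If $\rho$ is trivial on $[g,P]$, then $\rho(g)$ is scalar. Otherwise $\rho(g)$ is conjugate to its product with a primitive $p$-th root of unity. As $\rho(g)^{p}$ is scalar, the eigenvalues of $\rho(g)$ are then all the $p$-th roots of that scalar, with equal multiplicities, and $\rho(g)$ has trace zero. It therefore suffices to compute the degree. By the orthogonality relations, its square is the index in $P$ of the subgroup of elements acting as scalars.

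The group $P'$ acts through a character $\omega\circ b$, where $\omega$ is a nontrivial character of $\F_{q}$ and $b$ is a nonzero linear form on $\bigwedge^{2}V$. This character is trivial on $v\wedge V$ if and only if $v$ lies in the radical of the alternating form $b(v\wedge v')$. The radical is a line, so the index is $q^{2}$.
\end{proof}

\begin{lemma}\label{lem:K}
There is a finite group $K$, with a normal Sylow $p$-subgroup and a cyclic complement $L$, that has the following properties.
\begin{enumerate}
\item Every irreducible character of $K$ is multiplicity free on $L$.
\item There is $\theta\in\Irr(K)$ with $\theta|_{L}=\mu_{1}+\dots+\mu_{m}$, where $m\geq 2$ and the linear characters $\mu_{i}$ form a single orbit under $\mu\mapsto\mu^{q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $q=2$, take $K=\mathrm{SL}_{2}(\F_{3})=Q_{8}\rtimes C_{3}$, and let $\theta$ be its rational-valued irreducible character of degree $2$. Both properties are read off from the character table.

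If $q>2$, let $L$ be cyclic of order $(q-1)^{2}$, acting on the additive group $\F_{q}$ through a surjection $L\to\F_{q}^{\times}$ with kernel $L_{0}$. Put $K=\F_{q}\rtimes L$. The non-linear irreducible characters of $K$ are induced from the linear characters of $\F_{q}\times L_{0}$ that are nontrivial on $\F_{q}$. Each restricts to $L$ as the sum of the $q-1$ extensions of a character $\nu$ of $L_{0}$, and every $\nu$ occurs. This gives (i). For (ii), take $\nu=\mu|_{L_{0}}$ with $\mu$ a faithful linear character of $L$. The extensions of $\nu$ are the characters $\mu^{1+j(q-1)}=\mu^{q^{j}}$.
\end{proof}

Put $G=K\times P$. The irreducible Brauer characters of $G$ are inflated from $L$, so the two lemmas show that the largest decomposition number of $G$ is $q$. The same holds for $P$.

\subsection{Reduced norms over the group ring of $P$}
Let $E$ be a finite extension of $F$ that splits all subgroups of $G$. Let $\fO$ be its ring of integers, with maximal ideal $\fP$. Write $\aug:\fO[P]\to\fO$ for the augmentation, so that $J=\aug^{-1}(\fP)$ is the radical of the local ring $\fO[P]$. Put $e=e_{P'}$ and define
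\[
\Gamma=\sum_{N\leq P'}\fO[P]e_{N},\qquad\Omega=\fO[P]+\fO[P]e+\fP\Gamma,\qquad I=J+Je+\fP\Gamma.
\]
The $e_{N}$ are central and $e_{N}e_{N'}=e_{NN'}$. So $\Omega\subset\Gamma$ are subrings of $E[P]$, and $I$ is a two-sided ideal of $\Omega$ containing $\fP\Omega$. Since $\Omega=\fO+\fO e+I$, the ring $\Omega/I$ is a quotient of $\fO/\fP\times\fO/\fP$. Moreover, $\Omega_{0}:=\fO+I$ is a subring of $\Omega$ containing $\fO[P]$.

\begin{lemma}\label{lem:Omega}
We have $\cT(\fO[P])\subset\Omega$. If $B\in M_{n}(\fO[P])$ and $\delta=\det(\aug(B))$, then
\[
\nr(B)\equiv\delta e+\delta^{q}(1-e)\pmod{I}.
\]
\end{lemma}

\begin{proof}
The nonzero idempotents $\epsilon_{j}$ are $e$ and $1-e$. The polynomials $(1+Y)^{q}$ and $(1-(-Y)^{p})^{q/p}$ are congruent modulo $p$, and the two cases of Lemma \ref{lem:P} are separated by $e_{[g,P]}\in\Gamma$. Hence
\[
\nr(1+Xg)\in e(1+Xg)+(1-e)(1+Xg)^{q}+p\Gamma[X]\subset\Omega[X].
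\]
The first assertion now follows from Lemma \ref{lem:amitsur} (i).

Put $z=\nr(B)-\delta e-\delta^{q}(1-e)$, which is central and lies in $\Omega$. Every irreducible representation $\rho$ of $P$ can be written over $\fO$ so as to be unitriangular modulo $\fP$. Thus $\det\rho(B)\equiv\delta^{\deg\rho}$ modulo $\fP$, and all components of $z$ lie in $\fP$. A large power of $z$ therefore lies in $\fP\cdot\fO[P]\subset I$. As $\Omega/I$ is reduced, we get $z\in I$.
\end{proof}

\begin{lemma}\label{lem:psi}
There is a class function $\psi:P\to\Z$ whose $E$-linear extension to $E[P]$ satisfies $\psi(\Omega_{0})\subset\fP$ and $\psi(e)=1$.
\end{lemma}

\begin{proof}
Let $y=|P'|\sum_{g}g\,e_{[g,P]}$, where $g$ runs over a transversal of $P'$ in $P$. Each summand is a multiple of a class sum, so $y$ is central. Since $|[g,P]|\leq q^{2}$ and $|P'|=q^{3}$, we have $y\in q\Z[P]$. We also have $ye_{N}\in\Z[P]$ for all $N\leq P'$, and $ye=\Tr_{P}$.

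Let $\psi(a)$ be the coefficient of the identity in $ya$. The three properties of $y$ give $\psi(\fO[P])\subset q\fO$, $\psi(\Gamma)\subset\fO$, and $\psi(ae)=\aug(a)$ for $a\in\fO[P]$. The lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}
(i) Put $x=\pi^{-1}\sum_{g\in P}\psi(g)g^{-1}\in\zeta(F[P])$. If $B$ is a square matrix over $\fo[P]$, then $\delta=\det(\aug(B))$ lies in $\fo$, so $\delta^{q}\equiv\delta$ modulo $\fP$. By Lemma \ref{lem:Omega} we have $\nr(B)\in\Omega_{0}$. The coefficient of $g^{-1}$ in $x\,\nr(B)$ is $\pi^{-1}\psi(\nr(B)g)$, which lies in $\pi^{-1}(\fP\cap F)=\fo$. Thus $x\in\cF(\cI(\fo[P]),\zeta(\fo[P]))$. But the coefficient of the identity in $x0^{*}=xe$ is $\pi^{-1}$, so $x\notin\cH(\fo[P])$.

(ii) Define a class function $\phi$ on $G$ by $\phi(kh)=\theta(k)\psi(h)$ for $k\in K$ and $h\in P$, and extend it $E$-linearly. We claim that
\begin{equation}\label{eq:claim}
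\phi\text{ maps every entry of }H^{*}g\text{ into }\fP,\qquad\text{for all }H\in M_{n}(\fo[G])\text{ and }g\in G.
\end{equation}

View the $\mu_{i}$ as characters of $K$. Their reductions are the composition factors of $\theta$ modulo $\fP$. So, after renumbering, we can realise $\theta$ by a representation $\rho:K\to\GL_{m}(\fO)$ that is upper triangular modulo $\fP$, with diagonal entries $\mu_{1},\dots,\mu_{m}$ modulo $\fP$. For $H=\sum_{k\in K}kH_{k}$ with $H_{k}\in M_{n}(E[P])$, put
\[
\widetilde{H}=\sum_{k\in K}\rho(k)\otimes H_{k}\in M_{m}(M_{n}(E[P])).
\]
The map $H\mapsto\widetilde{H}$ is the projection of $M_{n}(E[G])$ onto a direct factor, so it commutes with generalised adjoints. Applying $\phi$ to the entries of $H$ amounts to applying $\psi$ to the entries of the sum of the diagonal blocks of $\widetilde{H}$. By Lemma \ref{lem:psi}, it therefore suffices for \eqref{eq:claim} to show that the diagonal blocks of $\widetilde{H}^{*}\widetilde{g}$ have entries in $\Omega_{0}$.

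So let $H\in M_{n}(\fo[G])$. Modulo $\fP$, the matrix $\widetilde{H}$ is block upper triangular with diagonal blocks $B_{i}=\sum_{k}\mu_{i}(k)H_{k}$. By Lemmas \ref{lem:amitsur} and \ref{lem:Omega} and by \eqref{eq:block}, the matrix $\widetilde{H}^{*}$ has entries in $\Omega$, and modulo $\fP\Omega$ it is block upper triangular with diagonal blocks
\[
D_{i}=B_{i}^{*}\prod_{j\neq i}\nr(B_{j}).
\]
For $g=kh$, the diagonal blocks of $\widetilde{H}^{*}\widetilde{g}$ are thus congruent to $D_{i}\mu_{i}(k)h$ modulo $\fP\Omega\subset I$. It remains to show that $D_{i}\in M_{n}(\Omega_{0})$.

Put $\delta_{i}=\det(\aug(B_{i}))$. The matrices $\aug(H_{k})$ have entries in $\fo$. So, by Lemma \ref{lem:K} (ii), the $q$-th power map permutes the residues of the $\delta_{i}$ modulo $\fP$ cyclically. In particular, either all the $\delta_{i}$ lie in $\fP$ or all are units.

In the first case, Lemma \ref{lem:Omega} gives $\nr(B_{j})\in I$ for all $j$. Since $m\geq 2$ and $B_{i}^{*}\in M_{n}(\Omega)$, we get $D_{i}\in M_{n}(I)$. In the second case, each $B_{i}$ lies in $\GL_{n}(\fO[P])$ and $D_{i}=B_{i}^{-1}\prod_{j}\nr(B_{j})$. The product $\delta=\prod_{j}\delta_{j}$ satisfies $\delta^{q}\equiv\delta$ modulo $\fP$. Hence
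\[
\prod_{j}\nr(B_{j})\equiv\delta e+\delta^{q}(1-e)\equiv\delta\pmod{I},
\]
and again $D_{i}\in M_{n}(\Omega_{0})$. This proves \eqref{eq:claim}.

The reductions of the $\mu_{i}$ are distinct, hence linearly independent, so there is $k\in K$ with $\theta(k)\notin\fP$. The idempotent $\epsilon_{m}\in\cT(\fo[G])$ acts as $e$ on the factor $M_{m}(E[P])$. Therefore
\[
\phi(\epsilon_{m}k)=\theta(k)\psi(e)=\theta(k)\notin\fP.
\]
A suitable coordinate with respect to an $\fo$-basis of $\fP$ gives an $F$-linear map $\sigma:E\to F$ with $\sigma(\fP)\subset\fo$ and $\sigma(\theta(k))\notin\fo$. Put
\[
x=\sum_{g\in G}\sigma(\phi(g))\,g^{-1}\in\zeta(F[G]).
\]
For $a\in F[G]$, the coefficient of $g^{-1}$ in $xa$ is $\sigma(\phi(ag))$. By \eqref{eq:claim}, the matrix $xH^{*}$ has entries in $\fo[G]$ for every $H$, including $H=1$. So $x\in\cH(\fo[G])$. But the coefficient of $k^{-1}$ in $x\epsilon_{m}$ is not in $\fo$, so $x\notin\cC(\fo[G])$. \qed

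\section{A finite test for small residue fields}\label{sec:small}

Let $\fo$ be any complete discrete valuation ring, with uniformiser $\pi$, and let $\Lambda$ be a Fitting order over $\fo$. Extend the valuation $v$ to $\overline{F}$, with $v(\pi)=1$. Put $J=\rad(\Lambda)$, and choose integers $\ell,c\geq 1$ with
\[
J^{\ell}\subset\pi\Lambda\qquad\text{and}\qquad\pi^{c}\zeta(\Lambda')\subset\Lambda.
\]

\begin{theorem}\label{thm:finite}
Put $b=\ell(c+1)$, and let $\mathcal{S}$ be a set of representatives for $M_{b+1}(\Lambda)$ modulo $\pi^{c}$. Then
\[
\cH(\Lambda)=\{x\in\zeta(\Lambda)\mid xH^{*}\in M_{b+1}(\Lambda)\text{ for all }H\in\mathcal{S}\}.
\]
\end{theorem}

\begin{remark}
If the residue field is finite, then $\mathcal{S}$ is finite, and the theorem describes $\cH(\Lambda)$ by finitely many linear congruences. For a $p$-adic group ring $\fo[G]$ with $p$ dividing $|G|$, one can take $c=v(|G|)$ and $\ell=|G|$.
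\end{remark}

\begin{proof}
Denote the right hand side by $\cH_{0}$. Clearly $\cH(\Lambda)\subset\cH_{0}$. Since $\pi^{c}\cT(\Lambda)\subset\Lambda$, Lemma \ref{lem:amitsur} (iii) shows that each $x\in\cH_{0}$ satisfies $xH^{*}\in M_{b+1}(\Lambda)$ for all $H\in M_{b+1}(\Lambda)$.

We shall work with endomorphisms $f$ of finitely generated projective right $\Lambda$-modules $Q$. Let $f_{\rho}$ be the map induced on $Q_{\rho}=Q\otimes_{\Lambda}V_{\rho}$. Define $\nr(f)\in\zeta(A)$ and $f^{*}\in F\otimes_{\fo}\End(Q)$ to have as components the determinants and adjoints of the $f_{\rho}$, the determinant on the zero space being $1$. For free modules these are the previous notions. Formula \eqref{eq:CH} still holds, and
\begin{equation}\label{eq:sum}
\nr(f\oplus 1)=\nr(f),\qquad(f\oplus 1)^{*}=f^{*}\oplus\nr(f).
\end{equation}
Call $f$ \emph{good} if $x\,\nr(f)\in\Lambda$ and $xf^{*}\in\End(Q)$ for all $x\in\cH_{0}$. If $Q$ is a direct summand of $\Lambda^{b}$, then every $f$ is good: apply \eqref{eq:sum} to a decomposition $\Lambda^{b+1}\simeq Q\oplus Q'\oplus\Lambda$.

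We next show that $f$ is good whenever $f(Q)\subset QJ$, with no restriction on $Q$. By the Krull--Schmidt theorem we can write $Q=Q_{1}\oplus Q_{2}$, where $Q_{1}$ collects the indecomposable summands whose isomorphism class occurs at least $b$ times, and $Q_{2}$ collects the others. Let $\eta$ be the sum of the primitive central idempotents of $A$ that do not annihilate $F\otimes_{\fo}Q_{1}$. If $\rho(\eta)=1$ then $\dim Q_{\rho}\geq b$, and if $\rho(\eta)=0$ then $(Q_{1})_{\rho}=0$.

Consider first the $\eta$-part. We have $f^{\ell}\in\pi\End(Q)$, so all eigenvalues of the $f_{\rho}$ have valuation at least $1/\ell$. Write $\nr(f-Y)=\sum_{j}\beta_{j}Y^{j}$. Then every component of $\eta\beta_{j}$ has valuation at least $(b-j)/\ell$. In particular, $\eta\,\nr(f)=\eta\beta_{0}\in\pi^{c}\zeta(\Lambda')\subset\Lambda$. For $j\geq 1$ we have $f^{j-1}\in\pi^{a_{j}}\End(Q)$, where $a_{j}=\lfloor(j-1)/\ell\rfloor\geq(j-\ell)/\ell$. Every component of $\pi^{a_{j}}\eta\beta_{j}$ has valuation at least $(b-\ell)/\ell=c$, so this element lies in $\zeta(\Lambda)$. By \eqref{eq:CH} we obtain $\eta f^{*}\in\End(Q)$.

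For the $(1-\eta)$-part, let $f_{2}\in\End(Q_{2})$ be the corresponding diagonal block of $f$. Let $Q_{0}$ be the sum of two copies of each isomorphism class of indecomposable summands of $Q_{1}$. Then $Q_{0}\oplus Q_{2}$ is a direct summand of $\Lambda^{b}$, so its endomorphism $f'=0\oplus f_{2}$ is good. If $\rho(\eta)=1$, then the kernel of $f'_{\rho}$ has dimension at least $2$, so its determinant and adjoint vanish. If $\rho(\eta)=0$, then $f'_{\rho}=(f_{2})_{\rho}=f_{\rho}$. Hence $\nr(f')=(1-\eta)\nr(f)$, and both $(f')^{*}$ and $(1-\eta)f^{*}$ are extensions by zero of $(1-\eta)f_{2}^{*}$. It follows that $x(1-\eta)\nr(f)\in\Lambda$ and $x(1-\eta)f^{*}\in\End(Q)$ for all $x\in\cH_{0}$. Adding the two parts shows that $f$ is good.

Finally, let $H\in M_{n}(\Lambda)=\End(\Lambda^{n})$ be arbitrary. As $M_{n}(\Lambda/J)$ is semisimple, there is $U\in\GL_{n}(\Lambda)$ such that $UH$ is idempotent modulo $J$. The ring $\fo[UH]$ is a product of local rings. This gives a decomposition $\Lambda^{n}=Q\oplus Q'$, stable under $UH$, such that $UH$ is topologically nilpotent on $Q$ and invertible on $Q'$. Its restriction $f$ to $Q$ is both nilpotent and idempotent on $Q/QJ$, so $f(Q)\subset QJ$. After changing $U$ by an automorphism of $Q'$, we have $UH=f\oplus 1$. Thus
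\[
H^{*}=\nr(U^{-1})\,(f^{*}\oplus\nr(f))\,U.
\]
Since $f$ is good, it remains to see that $\cH_{0}$ is stable under multiplication by $\nr(U^{-1})$. As $\Lambda$ is semilocal, we have $\nr(\GL_{n}(\Lambda))=\nr(\Lambda^{\times})$ (see \cite[\S 3.1]{JN}). So $\nr(U^{-1})=\nr(D)$ for some $D=\mathrm{diag}(u,1,\dots,1)\in\GL_{b+1}(\Lambda)$. For every $B\in M_{b+1}(\Lambda)$ we have $\nr(D)B^{*}=(DB)^{*}D$. Hence $x\,\nr(D)B^{*}\in M_{b+1}(\Lambda)$ for all $x\in\cH_{0}$, and so $x\,\nr(D)\in\cH_{0}$, as required.
\end{proof}

\end{document}
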